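\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Four dimensional integrable systems]{Singular fibers of four dimensional integrable systems of Hitchin type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification. Primary 14D06; Secondary 14D07, 14H70, 14J42.
Key words and phrases: Hitchin fibration, Lagrangian fibration, nilpotent cone, isogeny, rigid local system.}

\begin{abstract}
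We study non-isotrivial Lagrangian fibrations of smooth symplectic fourfolds over $\C^2$ which, like the Hitchin map, are homogeneous for an action of $\C^*$. We prove that the discriminant has at most five branches and that the singular fibers determine the fibration up to isogeny. In particular, every such fibration with quadratic Hamiltonians is isogenous to the Hitchin map of the five punctured sphere. When the degrees are integers, the singular fibers form one of 23 explicit configurations. For arbitrary degrees, the monodromy is rigid outside three of these configurations. No assumption is made on the polarization. The main step is a vanishing theorem which holds for all Lagrangian fibrations of smooth fourfolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a smooth quasiprojective complex fourfold with an algebraic symplectic form $\sigma$, and let $h=(u,v):M\to\C^2$ be a projective Lagrangian fibration. We call $h$ a \emph{conical system} if $\C^*$ acts on $M$ so that $u$, $v$ and $\sigma$ are homogeneous of positive weights $d_1\le d_2$ and $s$. The numbers $\Delta_i=d_i/s$ are its \emph{degrees}. Smooth four dimensional moduli spaces of parabolic Higgs bundles give examples with $s=1$, and irregular Higgs fields give examples with $s>1$. Our aim is to find which singular fibers a conical system can have, and whether they determine it.

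Fassarella and Loray described all singular fibers in two cases of degrees $(2,2)$: the moduli space $\mathcal H(\P^1)$ of $\mathrm{SL}_2$ parabolic Higgs bundles on the five punctured sphere \cite{FL5}, and the corresponding space $\mathcal H(C)$ for the twice punctured elliptic curve \cite{FL}. The latter is singular, and becomes smooth when the parabolic weights are perturbed. Both Hitchin maps degenerate over five lines, and there is a double covering $\mathcal H(\P^1)\to\mathcal H(C)$ which is an isogeny on smooth fibers. We will see that the five lines and the isogeny are forced by the degrees.

The general problem is known in physics as the classification of rank two scale invariant Coulomb branch geometries. The possible degrees are restricted in \cite{CC,CDMM}. Argyres and Martone \cite{AM} found fourteen geometries, assuming that the fibers are Jacobians of genus two curves with polynomial coefficients. Cecotti \cite{Ce}, who also assumes a principal polarization, studies the case of degrees $(2,2)$ and constructs geometries from rigid local systems. He expresses the hope that the class escaping his methods is empty or very sparse. On the geometric side, Hwang and Oguiso \cite{HO} classified the fibers of a Lagrangian fibration over general points of the discriminant. The question here is how such fibers can come together at a point.

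To state the results, we call \emph{ray} the closure of a nonzero $\C^*$-orbit in $\C^2$. A ray is \emph{singular} if the fibers over it are singular. Each ray has a Kodaira type, defined in Section~\ref{s:types}. We write $I_+$ and $I_+^*$ for $I_n$ and $I_n^*$ with $n>0$, since the index $n$ changes under isogeny. A system is \emph{isotrivial} if all its smooth fibers are isomorphic.

\begin{thm}\label{t:main}
Let $h:M\to\C^2$ be a non-isotrivial conical system.
\begin{enumerate}
\item \underline{(Five rays)} There are at most five singular rays. There are exactly five if and only if the degrees are $(2,2)$, and then all five have type $I_+$ (Theorem~\ref{t:five}).
\item \underline{(Isogeny)} Any non-isotrivial conical system with the same degrees, and the same type along every ray, is isogenous to $h$ (Theorem~\ref{t:torelli}).
\item \underline{(Rigidity)} The monodromy of $h$ is rigid, unless its singular fibers form one of the three configurations marked $\dagger$ in Table~\ref{tab}. It is hypergeometric if neither degree is $2$ and the degrees are not $(4,6)$ (Theorem~\ref{t:rigid}).
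\end{enumerate}
\end{thm}

The polarization is arbitrary, and no section is assumed. The first two parts give the following characterization (Section~\ref{s:isogeny}).

\begin{cor}\label{c:quadratic}
Every non-isotrivial conical system of degrees $(2,2)$ is isogenous to the Hitchin map of $\mathcal H(\P^1)$, the five punctures being its five singular rays.
\end{cor}

We then treat integral degrees, which include the case of parabolic Higgs bundles (Section~\ref{s:integral}).

\begin{thm}\label{t:list}
Let $h$ be a non-isotrivial conical system with integral degrees. After a homogeneous change of coordinates of $\C^2$, its singular fibers form one of the $23$ configurations of Table~\ref{tab}.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|l|}
\hline
Degrees & $v=0$ & $u=0$ & Other singular rays & Hitchin system\\
\hline\hline
$(2,2)$ & $I_+$ & $I_+$ & $3\,I_+$ & $11,11,11,11,11$\\
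$(2,3)$ & $I_+$, $IV$ or $I_0^*$ & $I_0$ & $2\,I_+$ & $21,21,111,111$\\
$(2,4)$ & $I_+^*$ or $IV^*$ & $I_0$ & $2\,I_+$ & $31,22,22,1^4$\\
$(2,4)^\dagger$ & $I_+$ & $I_0$ & $3\,I_+$ & \\
$(2,6)$ & $I_+^*$, $IV^*$ or $III^*$ & $I_0$ & $2\,I_+$ & \\
$(3,4)$ & $I_+$ or $I_0^*$ & $I_+$ & $I_+$ & $211,1^4,1^4$\\
$(3,5)$ & $I_+^*$ & $I_0$ & $I_+$ & $221,221,1^5$\\
$(4,5)$ & $I_+$ or $IV^*$ & $I_0$ & $I_+$ & $32,1^5,1^5$\\
$(4,6)$ & $I_+^*$ & $I_+$ or $I_0^*$ & $I_+$ & $33,2211,1^6$\\
$(4,6)$ & $I_0$ & $I_+$ & $I_+^*$ & \\
$(4,6)^\dagger$ & $I_0$ & $I_+$ or $I_0^*$ & $2\,I_+$ & \\
$(4,10)$ & $II^*$ or $I_+^*$ & $I_0$ & $I_+$ & $55,3331,2^5$\\
$(6,8)$ & $I_+^*$ & $I_0$ & $I_+$ & $44,332,1^8$\\
\hline
\end{tabular}
\medskip
\caption{Singular fibers for integral degrees. The last column gives the flag multiplicities of a parabolic Hitchin system on $\P^1$ which realizes the first alternative of the row.}
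\label{tab}
\end{table}

Nine of these configurations are realized by the Hitchin systems in the last column. We do not decide which of the other fourteen occur on a smooth fourfold. In particular, we know no example of the three exceptions to rigidity.

These results come from a theorem that needs no group action, and so applies also to projective hyperk\"ahler fourfolds. Let $h:M\to B$ be a Lagrangian fibration of a smooth fourfold. Let $E\simeq\P^1$ be an exceptional curve of a sequence of blowups over a point $b\in B$. We call $E$ \emph{essential} if the monodromy on $H^1$ of the fibers is irreducible over $\C$ near the general part of $E$ (Section~\ref{s:lag}). The local system $W$ of primitive $H^2$ of the fibers then induces a local system on an open subset $j:E^\circ\hookrightarrow E$.

\begin{thm}\label{t:vanishing}
If $E$ is essential, then $H^1(E,j_*W)=0$. Equivalently, the local monodromies $g_x$ of $W$ satisfy
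\[
\sum_{x\in E}\rk(g_x-1)=10 .
\]
In particular, at most five of them are nontrivial.
\end{thm}

The idea is as follows. A nonzero class in $H^1(E,j_*W)$ would be detected on a component of $h^{-1}(b)$ ruled over a curve of positive genus. By a theorem of Ran \cite{Ran}, a rational curve on a smooth symplectic fourfold moves with at least two parameters. The rulings must therefore leave the fiber, and the class would also be detected on nearby fibers. The decomposition theorem forbids this. Ran's bound was used earlier to study fibers of symplectic contractions, see \cite{Wi}.

Section~\ref{s:basic} fixes the notation, and Section~\ref{s:curves} proves Theorem~\ref{t:vanishing}. Section~\ref{s:hodge} studies the periods of a conical system near a ray. In Section~\ref{s:fibers} we compute the Donagi--Markman cubic and deduce the first two parts of Theorem~\ref{t:main}. Section~\ref{s:integral} proves Theorem~\ref{t:list}, using also the fixed points of $\C^*$ in the nilpotent cone. Section~\ref{s:rigid} deals with rigidity.

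\section{Basic definitions}\label{s:basic}

Cohomology has rational coefficients, and $\mu_k$ is the group of $k$-th roots of unity.

\subsection{Lagrangian fibrations}\label{s:lag}
In this paper, a Lagrangian fibration $h:M\to B$ is a projective surjective morphism with connected fibers, from a smooth connected quasiprojective symplectic fourfold to a smooth quasiprojective surface, whose general fiber is Lagrangian. Such a morphism is flat \cite{Ma1}, and its smooth fibers are abelian surfaces. We put $M_b=h^{-1}(b)$.

Let $B^\circ\subset B$ be the locus of smooth fibers. On it, $V=R^1h_*\Q$ is a variation of Hodge structure of rank four, with connection $\nabla$, Hodge bundle $F$, and a polarization $Q$ given by an ample class. Let $W\subset R^2h_*\Q=\Lambda^2V$ be the primitive part, which has rank five. As local systems,
\begin{equation}\label{e:end}
\operatorname{End}V=\Q\oplus W\oplus\mathfrak{sp}(V).
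\end{equation}
An element $g\in\mathrm{Sp}_4$ acts on $W$ through $\mathrm{SO}_5$, so the rank of $g-1$ on $W$ is even. We denote this rank by $2\rho(g)$.

Let $\pi:B'\to B$ be a sequence of blowups over $b$, and let $E$ be an exceptional curve. Let $E^\circ$ be the complement in $E$ of the other exceptional curves and of the strict transform of the discriminant. We say that $E$ is \emph{essential} if $V_\C$ is irreducible on a punctured tubular neighborhood of $E^\circ$. The loop around $E$ is central in the fundamental group of this neighborhood, so it acts by $\pm1$. Hence $W$ and $\mathfrak{sp}(V)$ extend across $E^\circ$. By \eqref{e:end}, they have no invariants on $E^\circ$.

For a self-dual local system $L$ without invariants on a punctured sphere, the Euler characteristic formula reads
\begin{equation}\label{e:euler}
\dim H^1(\P^1,j_*L)=\sum_x\rk(g_x-1)-2\rk L .
\end{equation}

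\subsection{Conical systems}
Now let $h$ be conical, with $B=\C^2$. Let $\mathcal E$ be the generator of the action divided by $s$. Thus $\mathcal L_{\mathcal E}\sigma=\sigma$, and $\mathcal E=\Delta_1u\partial_u+\Delta_2v\partial_v$ on $B$. The degree of a homogeneous object is its weight divided by $s$.

Write $\Delta_1/\Delta_2=p/q$ in lowest terms. The rays are parametrized by a line $P\simeq\P^1$ with coordinate $v^p/u^q$. Their equations are
\[
f_0=v,\qquad f_\infty=u,\qquad f_x=v^p-xu^q\quad(x\ne0,\infty).
\]
The first two are the \emph{axes}. Let $w_x$ be the degree of $f_x$. Put $m_0=p$, $m_\infty=q$, and $m_x=1$ otherwise.

The form $i_{\mathcal E}\sigma$ restricts to the fibers as a section $\lambda$ of $F$, of degree one. Since $d(i_{\mathcal E}\sigma)=\sigma$, the derivative $\nabla_\xi\lambda$ is the contraction of $\sigma$ with a lift of $\xi$. Therefore
\begin{equation}\label{e:TF}
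T_{B^\circ}\longrightarrow F,\qquad \xi\longmapsto\nabla_\xi\lambda,
\end{equation}
is an isomorphism, and it sends $\mathcal E$ to $\lambda$.

Two conical systems are \emph{isogenous} if, on a dense open subset of $B$, there is an isomorphism $V\simeq V'$ of rational variations of Hodge structure which sends $\lambda$ to a constant multiple of $\lambda'$. This amounts to a family of isogenies between their smooth fibers, compatible with the Hamiltonian flows up to a constant factor.

The Donagi--Markman cubic \cite{DM} is the symmetric tensor
\[
\mathcal C(\xi_1,\xi_2,\xi_3)=Q(\nabla_{\xi_1}\lambda,\nabla_{\xi_2}\nabla_{\xi_3}\lambda).
\]
Under \eqref{e:TF}, it is the Higgs field $F\to F^*\otimes\Omega^1_{B^\circ}$ of $V$. So it vanishes identically only for isotrivial systems. It has degree two, and $i_{\mathcal E}\mathcal C=0$ because $Q(F,F)=0$. It is meromorphic on $B$, since $\nabla$ has regular singularities. For a non-isotrivial system we can thus write
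\begin{equation}\label{e:cubic}
\mathcal C=c\,\prod_{x\in P}f_x^{\,n_x-3}\cdot(\Delta_1u\,dv-\Delta_2v\,du)^3,\qquad c\in\C^*,
\end{equation}
with integers $n_x$ almost all equal to $3$. Comparing degrees gives
\begin{equation}\label{e:degree}
n_0q+n_\infty p+pq\sum_{x\ne0,\infty}(n_x-3)=\nu,\qquad\text{where }\ \nu:=\frac{2p}{\Delta_1}=\frac{2q}{\Delta_2}.
\end{equation}
In particular $\nu$ is a positive integer, in agreement with \cite{CDMM}.

\section{Rational curves in singular fibers}\label{s:curves}

In this section $h:M\to B$ is any Lagrangian fibration.

\subsection{Ran's bound}
The next lemma is due to Ran \cite{Ran} for projective $M$. We recall the argument, since our $M$ need not be compact.

\begin{lemma}\label{l:ran}
The scheme $\operatorname{Hom}(\P^1,M)$ has dimension at least five at every nonconstant map $\phi$.
\end{lemma}

\begin{proof}
Put $T^i=H^i(\P^1,\phi^*T_M)$, so that $\dim T^0-\dim T^1=4$. The nonzero map $\phi^*T_M\to\Omega^1_{\P^1}$, $\xi\mapsto\sigma(\xi,d\phi)$, induces a surjection $\ell:T^1\to H^1(\Omega^1_{\P^1})=\C$.

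Near $\phi$, our scheme is the zero scheme of a Kuranishi map $\kappa:(T^0,0)\to T^1$. Suppose that $\kappa=t^ko+O(t^{k+1})$ along an arc through the origin. Then $o$ is the obstruction to extending a deformation of $\phi$ from $\C[t]/t^k$ to $\C[t]/t^{k+1}$. Local extensions $\psi_i$ differ by $t^k\xi_{ij}$, where $(\xi_{ij})$ represents $o$. The $1$-forms $\sigma(\partial_t\psi_i,d\psi_i)$ are defined modulo $t^k$, and they differ by $kt^{k-1}\sigma(\xi_{ij},d\phi)$. So $\sigma(\xi_{ij},d\phi)$ is a coboundary, and $\ell(o)=0$.

Choose a line $L\subset T^1$ with $\ell(L)\neq0$. By what precedes, $\kappa$ vanishes on every arc in $\kappa^{-1}(L)$. This set has dimension at least five.
\end{proof}

\subsection{Odd cohomology of the components}
Fix $b\in B$, and let $Y$ be a desingularization of an irreducible component of $M_b$.

\begin{prop}\label{p:ruled}
Let $U$ be a neighborhood of $b$, and let $\alpha\in H^3(h^{-1}(U))$ vanish on $M_{b'}$ for all $b'\in U\setminus\{b\}$. If $Y$ is birationally ruled, then $\alpha$ pulls back to zero on $Y$.
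\end{prop}

\begin{proof}
If $Y$ is rational, then $H^3(Y)=0$. Otherwise there is a ruling $Y\to\Gamma$ over a curve of positive genus, and integration along the rulings is an isomorphism $H^3(Y)\to H^1(\Gamma)$.

Consider the coarse moduli space of stable maps of genus zero to the fibers of $h$, with the degree of a ruling. It is projective over $B$. The general rulings are birational onto their images, and they fill an open subset of a curve $\Gamma_0$ in this space. Their deformations in $M$ stay in fibers of $h$. By Lemma~\ref{l:ran}, $\Gamma_0$ lies in an irreducible component $K$ of dimension at least two. A general point of $K$ is a map from $\P^1$ which is birational onto its image.

Suppose that $K$ lies over $b$. The curves of $K$ sweep out an irreducible subset of $M_b$ containing our component, hence equal to it. A general one lifts to $Y$, and is a ruling because $\Gamma$ is not rational. This gives $\dim K=1$, a contradiction. Since abelian surfaces contain no rational curve, the image of $K$ in $B$ is a curve.

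Let $\tilde K\to K$ be a desingularization, and let $\tilde K\to D$ be the Stein factorization of its map to $B$. Choose a smooth complete curve $\Gamma'\to\tilde K$ dominating $\Gamma_0$. It lies over a point $o\in D$ above $b$. Let $K_\Delta\subset\tilde K$ be the preimage of a small disc centered at $o$, and let $K_t$ be a fiber over $t\neq o$.

The restriction $H^1(K_\Delta)\to H^1(K_t)$ is injective. Indeed, the complement of the central fiber has a fundamental group which surjects onto $\pi_1(K_\Delta)$ and is an extension of $\Z$ by $\pi_1(K_t)$. A loop around a component of the central fiber has nonzero image in $\Z$ and dies in $K_\Delta$.

Pull $\alpha$ back to the universal curve and integrate along its fibers. We get a class $\beta\in H^1(K_\Delta)$, whose formation commutes with base change. Here we use that the stack of stable maps and its coarse space have the same rational cohomology. The curves of $K_t$ lie in a fiber on which $\alpha$ vanishes, so $\beta|_{K_t}=0$. Hence $\beta=0$. On $\Gamma'$, the class $\beta$ is the pullback of the image of $\alpha$ in $H^1(\Gamma)$. So this image is zero.
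\end{proof}

\begin{lemma}\label{l:nonruled}
Assume that there is an essential curve $E$ over $b$. If $Y$ is not birationally ruled, then $H^3(Y)=0$.
\end{lemma}

\begin{proof}
Take a germ of curve transverse to $E$ at $x\in E^\circ$, and pull back $M$ to it. After a finite base change, this family has a section and trivial monodromy. So its generic fiber has good reduction. The reduction is an abelian surface $A_x$, and $H^1(A_x)$ is the limit of $V$ at $x$.

As $h$ is flat, the normalization of the family is irreducible, and it contains a prime divisor dominating $Y$. This divisor is not ruled. By Abhyankar's lemma, a divisor which is exceptional over a smooth variety is ruled. Our divisor is therefore birational to $A_x$, and $A_x$ surjects onto $\operatorname{Alb}Y$.

Suppose $H^1(Y)\neq0$. This fixed Hodge structure embeds in $H^1(A_x)$ for every $x$. There are countably many rational linear maps, so one of them is a morphism of Hodge structures on the whole universal cover of $E^\circ$. Thus some nonzero multivalued flat section lies in the limit of $F$ at every point. The sections with this property form a proper invariant subspace of $V_\C$, which contradicts irreducibility. So $H^1(Y)=0$, and $H^3(Y)=0$ by duality.
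\end{proof}

\subsection{Proof of Theorem~\ref{t:vanishing}}
We normalize the intersection complex $\IC_B(W)$ so that it restricts to $W$ on $B^\circ$. By the decomposition theorem for mixed Hodge modules \cite{Sa}, $\IC_B(W)[-2]$ is a direct summand of $Rh_*\Q$. The sheaf $\mathcal H^1\IC_B(W)$ has finite support. Its stalk $H$ at $b$ is thus a mixed Hodge substructure of $H^3(M_b)$, whose elements extend to classes vanishing on all nearby fibers.

By Proposition~\ref{p:ruled} and Lemma~\ref{l:nonruled}, $H$ vanishes on the desingularization of every component of $M_b$. The classes with this property form the part of weight at most two of $H^3(M_b)$ \cite[8.2.5]{De1}. So $H$ has weights at most two.

Put $Z=\pi^{-1}(b)$. Since $Z$ is a curve, $\mathbb H^k(Z,\IC_{B'}(W))=0$ for $k\ge3$. By the decomposition theorem and duality, $R\pi_*\IC_{B'}(W)$ is the sum of $\IC_B(W)$ and of a skyscraper sheaf in degree two. Hence $H=\mathbb H^1(Z,\IC_{B'}(W))$. As $E^\circ$ is open in $Z$, the natural map from $H^1_c(E^\circ,W)$ to $H^1(E^\circ,W)$ factors through morphisms of mixed Hodge structures
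\[
H^1_c(E^\circ,W)\longrightarrow H\longrightarrow H^1(E^\circ,W).
\]
Its image is $H^1(E,j_*W)$, which is pure of weight three \cite{Zu}. This group must therefore vanish. By \eqref{e:euler}, this means that $\sum_x\rho(g_x)=5$. \qed

\section{Periods near a ray}\label{s:hodge}

From now on, $h$ is a non-isotrivial conical system. We use the nilpotent orbit theorem and the norm estimates of Schmid \cite{Sch}.

\subsection{Kodaira types}\label{s:types}
The following lemma is a form of Matsushita's isomorphism $R^1h_*\mathcal O_M\simeq\Omega^1_B$ \cite{Ma2}.

\begin{lemma}\label{l:L2}
Let $U\subset B\setminus\{0\}$ be open, and let $\xi$ be a holomorphic vector field on $U\cap B^\circ$. Then $\xi$ extends to $U$ if and only if the Hodge norm of $\nabla_\xi\lambda$ is locally square integrable on $U$.
\end{lemma}

\begin{proof}
Put $a=i_\xi(du\wedge dv)$. Contracting the relation $du\wedge dv\wedge\sigma=0$ with a lift $\tilde\xi$ gives $h^*a\wedge\sigma=-du\wedge dv\wedge i_{\tilde\xi}\sigma$. For a K\"ahler metric in the class of the polarization, the squared $L^2$ norm of this $3$-form is a constant times $\int\|\nabla_\xi\lambda\|^2$. A holomorphic form extends across a divisor exactly when it is locally $L^2$. Wedge product with $\sigma$ is an isomorphism $\Omega^1_M\to\Omega^3_M$. Finally, $h^*a$ extends if and only if $a$ does, because at a general point of a vertical divisor $h$ has the local form $(z_1^m,z_2)$.
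\end{proof}

Fix a ray $x$ and a small disc transverse to it, with coordinate $t=f_x$. Let $T$ be the monodromy around $t=0$, and put $\lambda'=\nabla_{\partial_t}\lambda$. Let $N$ be the logarithm of the unipotent part of $T$. We scale it so that $t^{\alpha+N}e$ is single valued when the flat section $e$ has generalized eigenvalue $\exp(-2\pi i\alpha)$.

\begin{prop}\label{p:local}
There are independent multivalued flat sections $e_0,e_1$, with $Q(e_0,e_1)=0$, and a number $\eps=\eps_x\in(0,1]$, such that the leading terms of $\lambda$ and $\lambda'$ are
\[
\lambda=e_0+\cdots,\qquad \lambda'=t^{\eps-1+N}e_1+\cdots .
\]
Moreover:
\begin{enumerate}
\item $T$ is the identity on the nondegenerate plane $H'=\langle e_0,\bar e_0\rangle$, and has eigenvalues $\exp(\pm2\pi i\eps)$ on its orthogonal.
\item We have $n_x\ge2\eps$, with equality if and only if $N\ne0$.
\item Up to factors bounded by powers of $|\log|t||$, the norm of $a\lambda+a'\lambda'$ is $|a|+|a'||t|^{\eps-1}$.
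\item If $\eps=1$, the fiber over $t=0$ has no multiple component. If $T=1$, it is smooth.
\end{enumerate}
\end{prop}

\begin{proof}
The square integrable sections are the convergent sums $\sum_{\alpha>-1}t^{\alpha+N}c_\alpha$. They form a vector bundle on the disc, in which $F$ extends to a subbundle. By Lemma~\ref{l:L2}, $\lambda$ and $\lambda'$ are a basis of this subbundle.

Integrating the expansion of $\lambda'$, we find that $\lambda$ is the sum of a $T$-invariant flat section $e_0$ and of terms with $\alpha>0$. As $\lambda,\lambda'$ are independent modulo $t$, we have $e_0\ne0$, the leading exponent $\eps-1$ of $\lambda'$ is at most zero, and $e_0,e_1$ are independent. These two vectors span the limit Hodge filtration, so $Q(e_0,e_1)=0$.

Since $Ne_0=0$, the vector $e_0$ gives a nonzero class of type $(1,0)$ in the part of weight one of the limit. Hence $Q(e_0,\bar e_0)\neq0$. Then $e_1\notin H'$, and (1) follows.

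In particular $N$ has rank at most one. If $N\ne0$, the limit Hodge filtration is not contained in $\ker N$. So $Ne_1\neq0$, and therefore $Q(e_1,Ne_1)\ne0$. Now $n_x$ is the order of
\[
t^3Q(\lambda',\lambda'')=Q\big(t\lambda',\,t(t\lambda')'\big)=t^{2\eps}Q(e_1,Ne_1)+\text{terms of higher order},
\]
which gives (2).

Up to logarithms, $\lambda$, $\lambda'$ and $\lambda\wedge\lambda'$ have norms $1$, $|t|^{\eps-1}$ and $|t|^{\eps-1}$. This gives (3).

Assume $\eps=1$. The density of the direct image of $\sigma^2\wedge\bar\sigma^2$ is comparable to $\|\lambda\wedge\lambda'\|^2$. So $|h^*f_x|^{-2c}$ is integrable near the fiber for all $c<1$, and there is no multiple component. If $T=1$, then $\eps=1$ and we may choose a local section of $h$. The flows of $u$ and $v$ define an action of $\C^2$. For $t\ne0$, the stabilizer of the section is the period lattice of $(\nabla_{\partial_u}\lambda,\nabla_{\partial_v}\lambda)$. These forms converge to a basis of the $(1,0)$ part of a pure Hodge structure, so the lattices converge to a lattice. The orbit of the section at $t=0$ is then compact and open in the fiber, hence equal to it.
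\end{proof}

The trace of $T$ is an integer. So $\eps$ takes one of the following values, and we define the \emph{type} of the ray accordingly:
\[
\begin{array}{c|cccccccc}
\eps&1&5/6&3/4&2/3&1/2&1/3&1/4&1/6\\ \hline
N=0&I_0&II&III&IV&I_0^*&IV^*&III^*&II^*\\
N\neq0&I_+&&&&I_+^*&&&
\end{array}
\]
The singular rays are exactly those whose type is not $I_0$.

\subsection{Irreducibility and positivity}

\begin{lemma}\label{l:irr}
The local system $V_\C$ is irreducible.
\end{lemma}

\begin{proof}
Otherwise $V_\C=V_1\oplus V_2$ is a sum of two nonzero complex variations of Hodge structure \cite[1.13]{De2}. Write $F=F_1\oplus F_2$ and $\lambda=\lambda_1+\lambda_2$. By \eqref{e:TF}, $\nabla\lambda_i$ maps the tangent bundle onto $F_i$. If $F_i$ has rank one, it is generically spanned by $\lambda_i$, so it is flat. As $F$ is not flat, $F_1$ and $F_2$ cannot both have rank one.

So we may assume $F_2=0$. Then $\bar V_2$ is a flat subbundle of $F$, necessarily of rank one. Decomposing $V_\C$ into $\bar V_2$ and its Hermitian orthogonal brings us back to the excluded case.
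\end{proof}

The curve $P$ is the exceptional curve of the weighted blowup of the origin. By Lemma~\ref{l:irr} it is essential. Writing $\rho_x=\rho(g_x)$, Theorem~\ref{t:vanishing} gives
\begin{equation}\label{e:five}
\sum_{x\in P}\rho_x=5 .
\end{equation}

The next lemma is the usual maximum principle for harmonic bundles, compare \cite{Sch,Si}.

\begin{lemma}\label{l:max}
Consider a polarized variation of Hodge structure on $B^\circ$, and a nonzero holomorphic section $\Psi$ of one of its graded Hodge bundles, killed by the Higgs field $\theta$. Let $\psi=\|\Psi\|\prod|f_x|^{-a_x}$, for finitely many real numbers $a_x$. Assume that $\psi$ is homogeneous of degree $k$, and is bounded by a power of the logarithm near each ray. Then $k\ge0$. If $k=0$, then $\Psi$ spans a flat line. If moreover all $a_x$ vanish, then $\Psi$ is flat.
\end{lemma}

\begin{proof}
Let $\partial$ be the $(1,0)$ part of the Chern connection. Along any direction, the curvature formula for Hodge bundles gives
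\[
\partial\bar\partial\log\|\Psi\|^2=\frac{\|\partial\Psi\|^2\|\Psi\|^2-|\langle\partial\Psi,\Psi\rangle|^2}{\|\Psi\|^4}+\frac{\|\theta^*\Psi\|^2}{\|\Psi\|^2}.
\]
So $\log\psi$ is plurisubharmonic outside finitely many rays. By the growth condition it extends across them, and then across the origin. It is thus bounded above near the origin, and $k\geq0$.

If $k=0$, it is bounded above on $\C^2$, hence constant. Then $\theta^*\Psi=0$ and $\partial\Psi$ is proportional to $\Psi$. If $\|\Psi\|$ is constant, this forces $\partial\Psi=0$. The flat connection is $\partial+\bar\partial+\theta+\theta^*$, so the lemma follows.
\end{proof}

\begin{cor}\label{c:pos}
We have
\begin{equation}\label{e:pos}
\sum_{x\in P}(1-\eps_x)w_x<\Delta_1+\Delta_2-2,\qquad\text{and}\qquad \eps_xw_x>1\ \text{ for all }x\in P.
\end{equation}
In particular $\Delta_1>1$, that is, $\nu<2p$.
\end{cor}

\begin{proof}
By \eqref{e:TF}, $\Omega^1_{B^\circ}=F^*$ is the Hodge bundle of type $(0,1)$, which is killed by $\theta$. By Proposition~\ref{p:local}(3), Lemma~\ref{l:max} applies to the functions
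\[
\|du\wedge dv\|\prod_x|f_x|^{\eps_x-1}\qquad\text{and}\qquad\|df_x\|\,|f_x|^{\eps_x-1}.
\]
Their degrees are $\Delta_1+\Delta_2-2-\sum(1-\eps_x)w_x$ and $\eps_xw_x-1$. If one of these were zero, $V_\C$ would have a flat subbundle of rank two or one.
\end{proof}

\section{Singular fibers and isogenies}\label{s:fibers}

\subsection{Local monodromies}
To the axis $x=0$ we attach two elements of $(\Q/\Z)^2$,
\[
\chi_1=\Big(\frac1{\Delta_1},\,0\Big),\qquad\chi_2=\Big(\frac{1-\eps_0\Delta_2}{\Delta_1},\,\eps_0\Big).
\]
For $x=\infty$ we exchange $\Delta_1$ and $\Delta_2$, and use $\eps_\infty$. Part (1) below is the kind of cyclotomic restriction used in \cite{CC}.

\begin{lemma}\label{l:mono}
\begin{enumerate}
\item For each axis, one of the following holds. Either both $\chi_i$ have order in $\{1,2,3,4,6\}$; or $\eps_x=1$, both have the same order in $\{5,8,10,12\}$, and $\chi_2\ne\pm\chi_1$.
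\item If $m_x=1$, then $\rho_x=0$ for type $I_0$, $\rho_x=1$ for type $I_+$, and $\rho_x=2$ for the other types.
\item If $m_x>1$, then $\rho_x=2$, unless the type is $I_0$ and $n_x\equiv1\bmod m_x$. In that case $\rho_x=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) follows from Proposition~\ref{p:local}(1), since $g_x=T$. For the other parts, consider the axis $x=0$; the case $x=\infty$ is symmetric.

Let $T_u,T_v$ be the commuting monodromies on a torus $|u|=1$, $|v|=r$, with $r$ small. By homogeneity, the leading terms of $\lambda$ and $v\nabla_{\partial_v}\lambda$ are, up to logarithms,
\[
u^{1/\Delta_1}e_0\qquad\text{and}\qquad u^{(1-\eps_0\Delta_2)/\Delta_1}v^{\eps_0}e_1 .
\]
These sections are single valued, and $e_0,e_1$ span a Lagrangian plane. So the characters of $\Z^2$ on $V_\C$ are $\pm\chi_1,\pm\chi_2$. Since $V$ is rational, this set is stable under Galois conjugation. A character of order $k$ has $\varphi(k)$ conjugates, and (1) follows.

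A loop around $0\in P$ lifts to $T_u^iT_v^j$, where $pj-qi=1$. On this element, $\chi_2-\chi_1$ takes the value $\eps_0/p$. The value of $2\chi_1$ is $i\nu/p$, which is $-n_0/p$ modulo $\Z$ by \eqref{e:degree}. So the eigenvalues of $g_0$ on $W$ are $\exp(2\pi i\alpha)$, with
\[
\alpha=0,\quad\pm\frac{\eps_0}{p},\quad\pm\frac{n_0-\eps_0}{p}.
\]
If $p>1$, then $\eps_0/p$ is not an integer. The last value is an integer exactly when $\eps_0=1$ and $n_0\equiv1\bmod p$. In that case $n_0\geq3$, so the type is $I_0$ and $g_0$ has finite order. This proves (3).
\end{proof}

\subsection{The cubic}
Let $k_0\in\{1,\dots,p\}$ and $k_\infty\in\{1,\dots,q\}$ be defined by $k_0q\equiv\nu\bmod p$ and $k_\infty p\equiv\nu\bmod q$. They depend only on the degrees. We call an axis $x$ \emph{special} if $m_x>1$ and $\rho_x=1$.

\begin{prop}\label{p:cubic}
We have $k_0q+k_\infty p=pq+\nu$. The exponents in \eqref{e:cubic} are as follows.
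\begin{enumerate}
\item If $m_x=1$, then $n_x=3-\rho_x$.
\item If $m_x>1$, then $x$ is special exactly when $k_x=1$ and its type is $I_0$. In that case $n_x=m_x+1$. Otherwise $n_x=k_x$.
\end{enumerate}
In particular, $\mathcal C$ has no zero outside the axes. It is determined up to a constant by the degrees and by the types of the rays.
\end{prop}

\begin{proof}
Put $k'_x=n_x+m_x(\rho_x-2)$. By Proposition~\ref{p:local}(2) and Lemma~\ref{l:mono}, we have $k'_x\ge1$ for every $x$. Substituting \eqref{e:five} in \eqref{e:degree} gives
\[
k'_0q+k'_\infty p+pq\sum_{x\ne0,\infty}(k'_x-1)=pq+\nu .
\]
By Corollary~\ref{c:pos}, the right hand side is less than $pq+p+q$. Hence $k'_x=1$ outside the axes, $k'_0\le p$ and $k'_\infty\le q$. Reducing modulo $p$ and $q$ gives $k'_0=k_0$ and $k'_\infty=k_\infty$. This proves the identity and (1).

If $x$ is special, then $k_x\equiv n_x\equiv1\bmod m_x$, so $k_x=1$ and $n_x=m_x+1$. If $m_x>1$ and $x$ is not special, then $n_x=k_x$, and this number is at least three for type $I_0$. This proves (2).
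\end{proof}

By (1) and Proposition~\ref{p:local}(2), a ray with $m_x=1$ and $\rho_x=2$ has type $I_+^*$, $IV^*$, $III^*$ or $II^*$.

\begin{thm}\label{t:five}
There are at most five singular rays. There are exactly five if and only if the degrees are $(2,2)$, and then all five have type $I_+$.
\end{thm}

\begin{proof}
Every singular ray has $\rho_x\geq1$, so the bound follows from \eqref{e:five}. Suppose that equality holds. Then $\rho_x=1$ on singular rays and $\rho_x=0$ on the others. By Lemma~\ref{l:mono}, we have $p=q=1$ and all singular rays have type $I_+$. As $\nu<2$, the degrees are $(2,2)$.

Conversely, for degrees $(2,2)$, the inequality \eqref{e:pos} gives $\eps_x>1/2$ for all $x$. So no ray has $\rho_x=2$, and there are five singular rays.
\end{proof}

\subsection{The isogeny theorem}\label{s:isogeny}

\begin{thm}\label{t:torelli}
Two non-isotrivial conical systems with the same degrees, and the same type along every ray, are isogenous.
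\end{thm}

\begin{proof}
They have the same open set $B^\circ$. By Proposition~\ref{p:cubic}, we can rescale one symplectic form so that the two cubics agree. Let $\phi:F\to F'$ send $\nabla_\xi\lambda$ to $\nabla_\xi\lambda'$, where the primes now refer to the second system. Then
\[
\Psi=\phi\oplus{}^t\phi^{-1}:F\oplus F^*\longrightarrow F'\oplus F'^*
\]
commutes with the Higgs fields. So it is a holomorphic section of type $(0,0)$ of the Higgs bundle of $\operatorname{Hom}(V,V')$, killed by $\theta$.

Its norm is homogeneous of degree zero. Since the $\eps_x$ agree, it grows at most logarithmically, by Proposition~\ref{p:local}(3). By Lemma~\ref{l:max}, $\Psi$ is a flat isomorphism $V_\C\to V'_\C$. It preserves the Hodge decompositions and sends $\lambda$ to $\lambda'$. By Lemma~\ref{l:irr}, the space of flat homomorphisms is a line. This line is defined over $\Q$, so a multiple of $\Psi$ is rational.
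\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:quadratic}]
Let $\Lambda\subset P$ be the set of the five singular rays. The space $\mathcal H(\P^1)$ attached to $(P,\Lambda)$ is a non-isotrivial conical system of degrees $(2,2)$. A ray in its base is determined by the zero of the corresponding quadratic differentials, and it is singular exactly when this zero lies in $\Lambda$ \cite{FL5}. Now apply Theorems~\ref{t:five} and~\ref{t:torelli}.
\end{proof}

\section{Integral degrees}\label{s:integral}

\subsection{Fixed points in the nilpotent cone}
We first exclude five cases which satisfy all the numerical conditions obtained so far. The last one has fractional degrees, and is needed in Section~\ref{s:rigid}.

\begin{prop}\label{p:excl}
Assume that the axis $u=0$ has type $I_0$.
\begin{enumerate}
\item If the degrees are $(2,6)$, then some ray has $\eps_x<1$.
\item If the degrees are $(3,5)$, $(6,8)$, $(4,10)$ or $(4/3,10/3)$, then the axis $v=0$ is singular.
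\end{enumerate}
\end{prop}

\begin{proof}
Suppose not. The tangent space of a smooth fiber is spanned by the two Hamiltonian vector fields, on which the stabilizer of the fiber acts with weights $s-d_1$ and $s-d_2$. So a generator of $\mu_{d_2}$ acts on $M_{(0,1)}$ without eigenvalue $1$, and has a fixed point. The subgroup of order $\gcd(d_1,d_2,s)$ acts trivially on the tangent space of $M$ at that point, hence on $M$. Dividing by it, we may assume that $s=1$, or that $(d_1,d_2,s)=(4,10,3)$ in the last case.

At a fixed point of $\C^*$, the tangent weights are $\alpha,s-\alpha,\beta,s-\beta$, with $\alpha\ge\beta>s/2$. We denote such a point by $[\alpha,\beta]$. We write $y<y'$ if a chain of nonconstant orbits leads from $y$ to $y'$. This relation has no cycle, since $M$ has an equivariant ample line bundle.

Let $k\nmid s$. The fixed locus of $\mu_k$ is smooth and isotropic. Its dimension at a fixed point of $\C^*$ is the number of weights divisible by $k$. We call \emph{$k$-surface} a two dimensional component on which $\C^*$ acts nontrivially. By \cite{BB}, it has exactly one \emph{source}, that is, a fixed component without negative weights on the surface. If it is compact, it also has a \emph{sink}, without positive weights.

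A point with a weight $\pm k$ which is not on a $k$-surface lies on a one dimensional component, which we call a \emph{$k$-edge}. It starts at a point with weight $k$. It either ends at a point with weight $-k$, or is noncompact. The weights modulo $k$ are constant along it.

Let $k\ge3$. Outside the nilpotent cone $h^{-1}(0)$, the group $\mu_k$ has fixed points only when $k$ divides $d_1$ or $d_2$, and they lie over an axis of type $I_0$. In each of our cases, $s-d_1$ and $s-d_2$ are then prime to $k$. So the fixed points in a fiber are isolated. By the Lefschetz formula, their number is
\[
9,\ 4,\ 5,\ 1,\ 2,\ 1\qquad\text{for }k=3,\ 4,\ 5,\ 6,\ 8,\ 10 .
\]
In particular, all $k$-surfaces with $k\ge3$ are compact.

If $k$ is the largest weight that occurs, then $-k$ does not occur, so $k$ divides $d_1$ or $d_2$. Hence all weights are at most $d_2$. We call \emph{top points} those with weight $d_2$. They correspond to the fixed points of $\mu_{d_2}$ in $M_{(0,1)}$, and each is $[d_2,d_1]$ or $[d_2,d_2+s-d_1]$.

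Finally, if $s=1$, there is no $k$-surface with $k\geq\max(3,d_2/2)$. Indeed, its sink would be $[k+1,1]$ or $[k+1,k+1]$. It would thus lie on a $(k+1)$-surface, and we conclude by descending induction.

\smallskip
\emph{Degrees $(2,6)$.} There is no $k$-surface with $k\geq3$. So the unique top point is $[6,2]$. The $5$-edge ending there starts at a point $[5,2]$, which is the only point with weight $5$. The $4$-edge ending at $[5,2]$ starts at a point $[4,2]$.

This $4$-edge lies on a $2$-surface $\Sigma$, with normal weight $2$ at both ends. Its self-intersection is therefore zero, and $\Sigma$ is covered by complete rational curves. So $\Sigma$ does not dominate $B$. Nor is it compact: a sink would be $[5,3]$, or would lie on a $3$-surface or a $5$-surface. Hence $\Sigma$ meets a fiber $M_b$, with $b\neq0$, along a curve. As $h$ is $\mu_2$-invariant, this curve consists of critical points of $h$.

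Choose $f\in\{u,v\}$ with $f(b)\ne0$. Its Hamiltonian field $X_f$ satisfies $\sigma(\mathcal E,X_f)\neq0$ on $M_b$. Since $\Sigma$ is isotropic and $\mathcal E$ is tangent to it, $X_f$ is not tangent to $\Sigma$. The flow of $X_f$ thus produces a surface of critical points in $M_b$. This is a multiple component, contradicting Proposition~\ref{p:local}(4).

\smallskip
\emph{Degrees $(3,5)$.} There is no $k$-surface with $k\geq3$. So the points with $\alpha\ge3$ are five top points $[5,3]$, five points $[4,2]$ joined to them by $4$-edges, and some points $[3,2]$.

Here the $2$-surfaces are also compact. Their sinks are top points, so there are five of them. Each has a sink $[5,3]$, a source $[4,2]$, and a number $r$ of points $[3,2]$. The localization formula \cite{AB} on such a surface reads $\frac18+\frac18-\frac r4=0$, so $r=1$. Thus ten $3$-edges start, at the points $[5,3]$ and $[3,2]$, and five end, at the points $[4,2]$. This leaves five noncompact $3$-edges, whereas there must be nine.

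\smallskip
\emph{Degrees $(6,8)$.} There is no $k$-surface with $k\geq4$. Each of the two top points is $[8,6]$ or $[8,3]$. A point with weight $7$ is joined to a top point by a $7$-edge, so it is not $[7,4]$. Every other possible sink of a $3$-surface lies on a $4$-surface or a $7$-surface. Hence there is no $3$-surface.

Suppose that a top point is $[8,3]$. Its $7$-edge then starts at a point $[7,5]$. The $6$-edge ending at $[7,5]$ starts at $[6,2]$ or $[8,6]$, and the $4$-edge ending there starts at $[4,2]$. These are two different sources of the same $2$-surface, which is impossible.

So both top points are $[8,6]$. The set of points flowing to one of them is a plane, open in a $2$-surface, with coordinates $z_6,z_8$ of weights $6,8$. On it we have $h=(a z_6,a'z_8)$. At a general point of the $8$-edge, $h$ is a $\mu_2$-invariant submersion, so its restriction to this plane is a submersion. Hence $aa'\neq0$. We obtain two disjoint equivariant sections of $h$. Both must pass through the unique fixed point of $\mu_6$ in $M_{(1,0)}$, a contradiction.

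\smallskip
\emph{Degrees $(4,10)$.} There is no $k$-surface with $k\geq5$, and the $k$-edges are compact for $6\le k\le9$. So for $7\le k\le10$ there is exactly one point $y_k$ with weight $k$, and $y_7<y_8<y_9<y_{10}$. In particular $y_{10}$ is not $[10,7]$. It is therefore $[10,4]$, and $y_9$ is $[9,4]$ or $[9,6]$.

In the first case, $y_9$ lies on a $4$-surface whose sink is different from $y_9$. This sink is $[5,1]$ or $[5,5]$, so it lies on a $5$-surface. In the second case, the $6$-edge starting at $y_9$ ends at $y_7$. Both cases are impossible.

\smallskip
\emph{Degrees $(4/3,10/3)$.} The fixed locus of $\mu_3$ lies in the nilpotent cone. It is compact and carries an exact symplectic form, so it is finite. Thus no weight is divisible by $3$, and the unique top point is $[10,4]$. There is no $7$-surface, as its sink would be $[10,10]$. The $7$-edge ending at the top point starts at a point $[7,4]$, with weights $7,-4,4,-1$. This point lies on a $4$-surface. The sink of that surface is $[7,7]$, which lies on a $7$-surface, a contradiction.
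\end{proof}

\subsection{Proof of Theorem~\ref{t:list}}
Assume that the degrees are integers. They are at least two, and their greatest common divisor is $2/\nu\le2$. By Lemma~\ref{l:mono}(1), each belongs to $\{2,3,4,5,6,8,10,12\}$. If one of them is $\Delta\in\{5,8,10,12\}$ and the other is $\Delta'$, then $1-\Delta'$ is a unit modulo $\Delta$, different from $\pm1$. This leaves the ten pairs of Table~\ref{tab}. The pair $(2,2)$ is settled by Theorem~\ref{t:five}.

Consider an axis with $m_x>1$. Propositions~\ref{p:local}(2) and~\ref{p:cubic} give the following possibilities.
\begin{itemize}
\item If $k_x=1$, the axis is special, or has type $I_+^*$, $IV^*$, $III^*$ or $II^*$.
\item If $k_x=2$, it has type $I_+$, or else $\eps_x<1$ and $N=0$.
\item If $k_x\geq3$, then $N=0$.
\end{itemize}
So the type is determined by $\eps_x$. We test the possible values of $\eps_x$ against Lemma~\ref{l:mono}(1) and the inequality $\eps_xw_x>1$. The values which remain are
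\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccccc}
&(2,3)&(2,4)&(2,6)&(3,4)&(3,5)&(4,5)&(4,6)&(4,10)&(6,8)\\ \hline
k_0,k_\infty&2,1&1,1&1,1&2,2&1,4&2,3&1,2&1,3&1,3\\
\eps_0&1,\frac23,\frac12&&&1,\frac12&1,\frac12&1,\frac13&1,\frac12&1,\frac12,\frac16&1,\frac12\\
\eps_\infty&1&1&1&1&1&1&1,\frac12&1&1
\end{array}
\]
The two blanks correspond to $m_0=1$. Proposition~\ref{p:excl}(2) removes $\eps_0=1$ for $(3,5)$, $(4,10)$ and $(6,8)$. It remains to find the rays with $m_x=1$, using \eqref{e:five}.

If neither axis is special, these rays contribute $1$ to \eqref{e:five}. So exactly one of them is singular, and it has type $I_+$.

For degrees $(2,3)$, and for degrees $(4,6)$ with $\eps_0=1$, they contribute $2$. We get either two rays of type $I_+$, or one ray with $\eps_x\le1/2$. By the first inequality of \eqref{e:pos}, the latter requires degrees $(4,6)$, $\eps_x=1/2$ and $\eps_\infty=1$.

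For degrees $(2,4)$ and $(2,6)$, they contribute $4$. The first inequality of \eqref{e:pos} becomes $\sum(1-\eps_x)<1$, so at most one of them has $\rho_x=2$. The second gives $\eps_x>1/\Delta_2$. A change of coordinates $v\mapsto v-xu^q$ moves any one of these rays to $v=0$. Finally, Proposition~\ref{p:excl}(1) excludes four rays of type $I_+$ for degrees $(2,6)$. This gives Table~\ref{tab}. \qed

\subsection{Hitchin systems on the sphere}
The nine flag types in the last column of Table~\ref{tab} come from Oshima's classification of Fuchsian systems with four accessory parameters \cite{Os}. For generic parabolic weights, the corresponding moduli spaces of Higgs bundles of rank $d_2$ with nilpotent residues are smooth conical systems. Their spectral curves have the form
\[
\xi^{d_2}+u\,a(z)\,\xi^{d_2-d_1}+v\,a'(z)=0,
\]
where the rational functions $a,a'$ are determined by their poles at the punctures. The substitution $\zeta=\xi^{d_2-d_1}a/a'$ turns them into the genus two curves in the first nine rows of \cite[Table 1]{AM}, where their Kodaira types are listed. For degrees $(3,5)$ and $(6,8)$, for instance, one finds
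\[
y^2=\zeta\big(\zeta^5+4(u\zeta+v)^2\big)\qquad\text{and}\qquad y^2=\zeta(u\zeta+v)(u\zeta+v-\zeta^4).
\]
These families acquire a node over one ray outside the axes, so they are not isotrivial. For these two pairs of degrees, Table~\ref{tab} has a single configuration, and the position of the singular ray outside the axes can be normalized by rescaling $v$. Theorem~\ref{t:torelli} gives the following analogue of Corollary~\ref{c:quadratic}.

\begin{cor}
Every non-isotrivial conical system of degrees $(3,5)$ or $(6,8)$ is isogenous to the parabolic Hitchin system of rank five, respectively eight, on the three punctured sphere given in Table~\ref{tab}.
\end{cor}

\section{Rigidity of the monodromy}\label{s:rigid}

After a twist by a local system of rank one on $(\C^*)^2$, the local system $V_\C$ descends to a punctured $P$. We say that the monodromy is \emph{rigid} if $H^1(P,j_*\operatorname{End}V)=0$. By \cite{Ka}, this means that the descended local system is determined by its local monodromies. We say that it is \emph{hypergeometric} if this local system is that of a hypergeometric equation of order four.

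\begin{thm}\label{t:rigid}
If neither degree is $2$ and the degrees are not $(4,6)$, there is exactly one singular ray outside the axes. It has type $I_+$, and the monodromy is hypergeometric. For all degrees, the monodromy is rigid unless the configuration is marked $\dagger$ in Table~\ref{tab}.
\end{thm}

\begin{proof}
We first determine when an axis can be special, using the identity $k_0q+k_\infty p=pq+\nu$. Both axes cannot be special, since $p+q<pq$ for coprime $p,q>1$. If $u=0$ is special, then $\nu=p-q(p-k_0)$. So $\nu=p$, and $\Delta_1=2$. If $v=0$ is special, then $\nu=q-pr$ with $r=q-k_\infty\ge0$. This means that $\Delta_2=2+r\Delta_1$.

We claim that in the last case either $r=0$ or the degrees are $(4,6)$. For integral degrees this follows from Theorem~\ref{t:list}. So suppose that $r\geq1$ and that $\Delta_1$ is not an integer. On the axis $v=0$ we have $\chi_2=-\chi_1$, so $\Delta_1\in\{6/5,4/3,3/2\}$ by Lemma~\ref{l:mono}(1). The same lemma for the other axis gives $\Delta_2\in\{10/3,4,5,6,8,10,12\}$, as $\Delta_2>3$. The possible pairs are
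\[
(4/3,10/3),\quad(3/2,5),\quad(4/3,6),\quad(6/5,8),\quad(3/2,8),\quad(4/3,10).
\]
For $\Delta_2\in\{5,8,10\}$, Lemma~\ref{l:mono}(1) forces $\Delta_1$ to be an integer. For $(4/3,6)$, we have $\eps_\infty\in\{1,5/6\}$ by \eqref{e:pos}, and $\chi_2$ has order $18$ or $54$, which is impossible. For $(4/3,10/3)$, we have $\eps_\infty=1$ and $k_\infty=4$. Both axes then have type $I_0$, contradicting Proposition~\ref{p:excl}. The claim is proved.

Suppose now that neither degree is $2$ and that the degrees are not $(4,6)$. Then no axis is special. Also $p>1$, since $p=1$ would give $\nu=1$ and $\Delta_1=2$. So $\rho_0=\rho_\infty=2$, and \eqref{e:five} leaves one ray of type $I_+$. The descended local system is irreducible, has three punctures, and its monodromy at one of them is a transvection. It is hypergeometric by Levelt's theorem \cite[Theorem 3.5]{BH}.

For the last statement, let $c_x\le8$ be the dimension of the conjugacy class of $g_x$ in $\mathrm{Sp}_4/\pm1$. By \eqref{e:end}, \eqref{e:euler} and Theorem~\ref{t:vanishing},
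\[
\dim H^1(P,j_*\operatorname{End}V)=\sum_xc_x-20=\sum_x(c_x-4\rho_x).
\]
A transvection has $c_x=4$. So every term is at most zero, except the term of a special axis. There $g_x$ is semisimple and its centralizer in $\mathrm{SO}_5$ contains $\mathrm{SO}_3\times\mathrm{SO}_2$, so the term is at most $2$. On the other hand, if $\rho_x=2$ and $g_x$ acts by $\pm1$ on the plane $H'$ of Proposition~\ref{p:local}, then $c_x\le6$ and the term is at most $-2$. It suffices to find one such ray whenever there is a special axis.

If $\Delta_1=2$ and $p>1$, the axis $v=0$ is such a ray, because $\chi_1=(1/2,0)$. If $\Delta_2=2$, the axis $u=0$ is such a ray for the same reason. In the remaining cases the degrees are $(2,4)$, $(2,6)$ or $(4,6)$. By Table~\ref{tab}, there is then a ray with $m_x=1$ and $\rho_x=2$, unless the configuration is marked $\dagger$.
\end{proof}

\end{document}
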